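\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tor}{\mathbb T}
\newcommand{\E}{\mathbb E\,}
\newcommand{\Prob}{\mathbb P}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the majorant property for random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The majorant problem: Background and approach}

The subject of this note is the majorant inequality for frequencies drawn at random from the integers in $[1,N]$. Let $e(\theta)=e^{2\pi i\theta}$, and let $\|\cdot\|_p$ be the norm of $L^p(\tor)$, where $\tor=\R/\Z$ and $2\le p<\infty$. For a finite set $A\subset\Z$ put
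\[
D_A(\theta)=\sum_{n\in A}e(n\theta),\qquad
M_p(A)=\sup_{|a_n|\le1}\Big\|\sum_{n\in A}a_n e(n\cdot)\Big\|_p .
\]
The problem is to decide, for $A\subset[1,N]$, how large $K$ has to be in
\begin{equation}\label{eq:maj}
M_p(A)\le K\,\|D_A\|_p .
\end{equation}
For even integers $p$ the value $K=1$ works \cite{HL}. For other exponents $K$ may have to be a positive power of $N$, see \cite{GR} and \cite{MS2}. The inequality $\|f\|_p^p\le\|f\|_\infty^{p-2}\|f\|_2^2$ always gives
\begin{equation}\label{eq:trivial}
M_p(A)\le |A|^{1-\frac1p},
\end{equation}
which is of the right order for intervals but not for typical sparse sets.

Mockenhaupt and Schlag proved that a random set of density $N^{-\delta}$, $0<\delta<1$, satisfies \eqref{eq:maj} with $K=N^\eps$, with probability tending to one. Their Theorem~2.1 in \cite{MS1} covers $2\le p\le7$, and all larger $p$ if $\delta\le\frac12$. For $p=3$ they also removed the factor $N^\eps$. The proof combines decoupling, chaining, entropy bounds, an induction over exponents and Bourgain's $\Lambda(p)$ theorem \cite{B1}. The journal version \cite{MS2} covers all $p\ge2$ and all $\delta$, as reported in \cite{KMT}, and a logarithmic loss is announced in \cite{M}. When $\delta\ge1-\frac2p$ the result follows from the $\Lambda(p)$ theorem alone. That theorem has further proofs by Talagrand \cite{Ta} and by Burstein, Iosevich and Krause \cite{BIK}, both based on approximation at many scales.

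The proof given here takes about a page, uses none of these tools, and treats all $p$ and all densities at once with no loss in $N$. The reason is that the coefficients in \eqref{eq:maj} are bounded, rather than merely square summable. Hence the quantity dual to $M_p(S)$ is the $\ell^1$ sum
\[
\sup_{\|g\|_{p'}\le1}\ \sum_{n\in S}|\hat g(n)|,\qquad \frac1p+\frac1{p'}=1 .
\]
Once this sum has been centered and symmetrized, the triangle inequality allows one to erase the absolute values. The result is linear in $g$, so its supremum is the $L^p$ norm of a \emph{single} random polynomial. Khinchin's inequality then finishes the proof.

The probabilistic steps are known. Centering and symmetrizing a sum of absolute values goes back to Gin\'e and Zinn \cite{GZ}. Lemma~\ref{lem:compare} is a case of Talagrand's contraction principle \cite[Theorem~4.12]{LT}, and we include its usual proof. Rudelson and Vershynin \cite{RV} combined the two steps to bound cut norms of random submatrices. The closest precedent is Tropp's bound \cite{Tr} for the $\ell^\infty\to\ell^2$ norm of a random set of columns, of which Proposition~\ref{prop:main} is the $L^p$ analogue. Mulherkar \cite{Mu} uses the same two steps, followed by entropy estimates, in a problem on Fourier decoupling. We have not been able to consult the text of \cite{MS2}. As we recall, it makes use of Slepian's lemma, the Gaussian counterpart of Lemma~\ref{lem:compare}, so we claim no priority for bringing a comparison principle to this problem. Our point is that applying it once, to the whole unit ball of $L^{p'}$, is already a complete proof.

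Sections \ref{sec:kernel}--\ref{sec:proof} prove the main theorem, and the rest of the note is not needed for it. There we show that a fixed $K$ suffices with probability tending to one. We also treat the other two models of \cite{MS1}, correlated selectors and perturbed progressions, without the restrictions on the parameters imposed there.

\section{Random subsets satisfy the majorant inequality}

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $0<\tau<1$. Let $\xi_1,\dots,\xi_N$ be independent with $\Prob[\xi_n=1]=\tau$ and $\Prob[\xi_n=0]=1-\tau$, and put $S=\{n\in[1,N]\:|\:\xi_n=1\}$. Then for all $p\ge2$ and $K>0$,
\begin{equation}\label{eq:main}
\Prob\big[M_p(S)\ge K\|D_S\|_p\big]\le\frac{4}{\tau N}+\frac{16\sqrt p}{K}.
\end{equation}
In particular, if $\tau=N^{-\delta}$ with $0<\delta<1$ fixed, then for every $p\ge2$ and $\eps>0$,
\begin{equation}\label{eq:eps}
\Prob\Big[\sup_{|a_n|\le1}\Big\|\sum_{n\in S}a_ne(n\cdot)\Big\|_p\ge N^\eps\Big\|\sum_{n\in S}e(n\cdot)\Big\|_p\Big]\to0
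\quad\text{as }N\to\infty .
\end{equation}
\end{theorem}

\noindent Apart from $L^p$ duality, the only result we quote in the proof is Khinchin's inequality. It states that for independent uniform signs $\sigma_j$, complex numbers $c_j$ and $p\ge2$,
\begin{equation}\label{eq:khin}
\Big(\E\Big|\sum_j\sigma_jc_j\Big|^p\Big)^{\frac1p}\le\sqrt p\,\Big(\sum_j|c_j|^2\Big)^{\frac12}.
\end{equation}
See \cite{H} for real $c_j$. The complex case follows by the triangle inequality in $L^{p/2}$. All random variables below take finitely many values.

\subsection{A lower bound for the Dirichlet kernel}\label{sec:kernel}

No randomness is needed for this side of \eqref{eq:maj}.

\begin{lemma}\label{lem:lower}
Every $S\subset[1,N]$ satisfies $\|D_S\|_p\ge\max\big(|S|^{\frac12},\,\frac14|S|N^{-\frac1p}\big)$.
\end{lemma}
\begin{proof}
First, $\|D_S\|_p\ge\|D_S\|_2=|S|^{\frac12}$. Second, $\re D_S(\theta)\ge\frac12|S|$ for $|\theta|\le\frac1{6N}$. Hence $\|D_S\|_p\ge\frac12|S|(3N)^{-\frac1p}$, and $3^{\frac1p}\le2$.
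\end{proof}

\subsection{Suprema of symmetric random sums}

\begin{lemma}\label{lem:compare}
Let $T\subset\R^d$ be nonempty and bounded, and let $\zeta_1,\dots,\zeta_d$ be independent symmetric real random variables. Then
\[
\E\sup_{t\in T}\sum_{n}\zeta_n|t_n|\le\E\sup_{t\in T}\sum_{n}\zeta_nt_n .
\]
\end{lemma}
\begin{proof}
We erase the absolute values one at a time. At the $k$th step, condition on $c=|\zeta_k|$ and on all $\zeta_n$ with $n\ne k$. Let $u(t)=\sum_{n<k}\zeta_nt_n+\sum_{n>k}\zeta_n|t_n|$. Averaging over the two signs of $\zeta_k$ gives
\begin{align*}
2\,\E\sup_t\big[u(t)+\zeta_k|t_k|\big]&=\sup_{s,t\in T}\big[u(s)+u(t)+c(|s_k|-|t_k|)\big],\\
2\,\E\sup_t\big[u(t)+\zeta_kt_k\big]&=\sup_{s,t\in T}\big[u(s)+u(t)+c(s_k-t_k)\big].
\end{align*}
In the second line we may replace $s_k-t_k$ by $|s_k-t_k|$, because $s$ and $t$ can be interchanged. Since $|s_k|-|t_k|\le|s_k-t_k|$, the first line is at most the second.
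\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a finite set $A\subset\Z$ and let
\[
T=\big\{(\re\hat g(n))_{n\in A}\;\big|\;\|g\|_{p'}\le1\big\}\subset[-1,1]^A .
\]
By duality, for real numbers $c_n$,
\begin{equation}\label{eq:dual}
\Big\|\sum_{n\in A}c_ne(n\cdot)\Big\|_p=\sup_{t\in T}\sum_{n\in A}c_nt_n .
\end{equation}
For $S\subset A$ put $Z(S)=\sup_{t\in T}\sum_{n\in S}|t_n|$. By \eqref{eq:dual}, this is the supremum defining $M_p(S)$, restricted to real coefficients. Separating real and imaginary parts of the coefficients, we get
\begin{equation}\label{eq:Z}
Z(S)\le M_p(S)\le2Z(S).
\end{equation}

\begin{prop}\label{prop:main}
Let $S=\{n\in A\:|\:\xi_n=1\}$, where the $\xi_n\in\{0,1\}$ are independent with mean $\tau$. Then
\[
\E M_p(S)\le2\,\E Z(S)\le2\tau M_p(A)+2\sqrt{2p\tau|A|}.
\]
\end{prop}
\begin{proof}
Let $(\xi_n')$ be an independent copy of $(\xi_n)$. The variables $\zeta_n=\xi_n-\xi_n'$ are independent and symmetric, and $\E\zeta_n^2\le2\tau$. We have
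\begin{align*}
\E Z(S)-\tau Z(A)
&\le\E\sup_{t\in T}\sum_n(\xi_n-\tau)|t_n|\\
&\le\E\sup_{t\in T}\sum_n\zeta_n|t_n| &&\text{(Jensen, as $\tau=\E\xi_n'$)}\\
&\le\E\sup_{t\in T}\sum_n\zeta_nt_n &&\text{(Lemma \ref{lem:compare})}\\
&=\E\Big\|\sum_n\zeta_ne(n\cdot)\Big\|_p &&\text{(by \eqref{eq:dual}).}
\end{align*}
Conditionally on the $|\zeta_n|$, the last sum has independent uniform signs. Apply \eqref{eq:khin} for each $\theta$ and integrate. This bounds the conditional expectation of the norm by $\sqrt p\,(\sum\zeta_n^2)^{1/2}$, whose mean is at most $\sqrt{2p\tau|A|}$. Now use \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A=[1,N]$, $m=\tau N$, and
\[
Q=\max\big(\sqrt{m/2},\ \tfrac18\,mN^{-\frac1p}\big).
\]
Since $|S|$ has mean $m$ and variance at most $m$, Lemma~\ref{lem:lower} and Chebyshev's inequality give
\begin{equation}\label{eq:low}
\Prob\big[\|D_S\|_p<Q\big]\le\Prob\big[|S|<m/2\big]\le 4/m .
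\end{equation}
Proposition~\ref{prop:main} and \eqref{eq:trivial} give
\begin{equation}\label{eq:up}
\E M_p(S)\le2\,\E Z(S)\le2mN^{-\frac1p}+2\sqrt{2pm}\le(16+4\sqrt p)\,Q\le16\sqrt p\;Q .
\end{equation}
By Markov's inequality, $\Prob[M_p(S)\ge KQ]\le16\sqrt p/K$. Together with \eqref{eq:low} this proves \eqref{eq:main}. Taking $K=N^\eps$ yields \eqref{eq:eps}.
\end{proof}

\subsection{Two refinements}

A variance bound shows that $K$ does not have to tend to infinity.

\begin{theorem}\label{thm:const}
With $S$ as in Theorem~\ref{thm:main} and $p\ge2$,
\[
\Prob\big[M_p(S)\ge18\sqrt p\,\|D_S\|_p\big]\le5\,(\tau N)^{-\frac2p}.
\]
\end{theorem}
\begin{proof}
We keep the notation of the last proof, and may assume $m\ge1$. The Efron--Stein inequality \cite[Theorem~3.1]{BLM} says that a function $Z$ of independent variables $\xi_n$ satisfies $\Var Z\le\sum_n\E(Z-Z_n)^2$ whenever each $Z_n$ is a function of the variables other than $\xi_n$. Take $Z=Z(S)$ and $Z_n=Z(S\setminus\{n\})$.

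The set $T$ is compact, being a finite-dimensional image of the weakly compact unit ball of $L^{p'}$. So $Z(S)$ is attained at some $t\in T$, and then $0\le Z-Z_n\le\xi_n|t_n|$. The Hausdorff--Young inequality gives $\sum|t_n|^p\le1$. Thus, by the inequalities of H\"older and Jensen,
\[
\Var Z\le\E\sum_{n\in S}t_n^2\le\E|S|^{1-\frac2p}\le m^{1-\frac2p}.
\]
Hence $Z<\E Z+\sqrt m$ outside an event of probability at most $m^{-2/p}$. When this inequality holds, \eqref{eq:Z} and \eqref{eq:up} give $M_p(S)<16\sqrt p\,Q+2\sqrt m\le18\sqrt p\,Q$. The claim follows from \eqref{eq:low}, since $4/m\le4m^{-2/p}$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:main} also handles random subsets of the set $A$ of squares in $[1,N]$, for which \cite{MS1} indicates a proof only at $p=7$. The divisor bound gives $M_4(A)\le C_\eps N^\eps|A|^{1/2}$, see \cite{B2}. Use $M_p(A)\le M_4(A)$ for $p\le4$ and $M_p(A)^p\le|A|^{p-4}M_4(A)^4$ for $p\ge4$. As $|A|\asymp\sqrt N$, we obtain with $m=\tau|A|$ that
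\[
\E M_p(S)\le C_{p,\eps}\,N^\eps\big(\sqrt m+mN^{-\frac1p}\big).
\]
By Lemma~\ref{lem:lower} and the inequalities of Chebyshev and Markov, \eqref{eq:eps} holds for all $p\ge2$ and $\eps>0$, provided that $m\to\infty$.
\end{remark}

\subsection{Selectors generated by the doubling map}

The next result is \cite[Theorem~2.16]{MS1} without the restriction on $(p,\delta)$. The splitting into residue classes is taken from there.

\begin{theorem}\label{thm:double}
Let $0<\delta<1$ and $\tau=N^{-\delta}$. For $\omega$ uniformly distributed in $[0,1)$ let $S=\{n\in[1,N]\:|\:2^n\omega\bmod1\in[0,\tau]\}$. Then \eqref{eq:eps} holds for all $p\ge2$ and $\eps>0$.
\end{theorem}
\begin{proof}
Let $m=\tau N$ and choose $k$ with $2^{-k}\le\tau<2^{1-k}$. For large $N$ we have $2\le k\le C\log N$. Let $S^-$ be the set of $n\in[1,N]$ for which the binary digits of $\omega$ in positions $n+1,\dots,n+k$ vanish. Define $S^+$ in the same way with positions $n+1,\dots,n+k-1$. Almost surely $S^-\subset S\subset S^+$.

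Within one residue class modulo $k$, the events $n\in S^+$ involve disjoint blocks of digits. They are therefore independent, each of probability $2^{1-k}\le2\tau$. Since $M_p$ is monotone and subadditive as a set function, Proposition~\ref{prop:main} and \eqref{eq:trivial}, applied to each class, give
\[
\E M_p(S)\le\E M_p(S^+)\le4k\big(mN^{-\frac1p}+\sqrt{pm}\big).
\]
Likewise $|S^-|$ is a sum of $k$ binomial variables whose variances add up to at most $m$. Thus $\Var|S^-|\le km$, while $\E|S^-|\ge m/2$. It follows that $\Prob[|S|<m/4]\le16k/m$. By Lemma~\ref{lem:lower} and Markov's inequality, the probability in \eqref{eq:eps} is at most $16k/m+Ck\sqrt p\,N^{-\eps}$, which tends to zero.
\end{proof}

\section{Progressions with random shifts}

Let $\calP=\{b+a\ell\:|\:0\le\ell<L\}$ and $1\le s<a$, where $a,b,s$ and $L\ge1$ are integers. For $j\in\calP$ let $X_j$ be uniformly distributed on the integers of $I_j=[j-s,j+s]$, independently for different $j$. Put $\calS=\{X_j\:|\:j\in\calP\}$. No integer lies in more than two of the $I_j$, so $|\calS|\ge L/2$.

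\subsection{The Dirichlet kernel of $\calS$}

\begin{lemma}\label{lem:lowerAP}
For every outcome, $\|D_\calS\|_p\ge\max\big(\sqrt{L/2},\ \frac1{34}L^{1-\frac1p}s^{-\frac1p}\big)$.
\end{lemma}
\begin{proof}
The first bound comes from the $L^2$ norm. For the second, let $\theta=k/a+\beta$, where $k$ is an integer with $0\le k\le\frac a{12s}$ and $|\beta|\le\frac1{12aL}$. These $\theta$ fill disjoint arcs of total length at least $\frac1{72sL}$. Each $n\in\calS$ has the form $b+a\ell+r$ with $|r|\le s$ and $|n-b|<aL$. Therefore
\[
(n-b)\theta=k\ell+rk/a+(n-b)\beta
\]
is within $\frac16$ of an integer. Hence $|D_\calS(\theta)|\ge\frac12|\calS|\ge\frac L4$ on these arcs, and $4\cdot72^{1/p}\le34$.
\end{proof}

\subsection{The majorant inequality for $\calS$}

In \cite[Theorem~3.6]{MS1} the factor is $N^\eps$, where $\calP\subset[1,N]$. That result assumes that $s$ exceeds a power of $N$ and, for $p>4$, that $L\ge s$. Neither assumption is needed.

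\begin{theorem}\label{thm:AP}
There is an absolute constant $C$ such that for all $p\ge2$ and $K>0$,
\[
\Prob\big[M_p(\calS)\ge K\|D_\calS\|_p\big]\le C\sqrt p/K .
\]
\end{theorem}
\begin{proof}
Define $T$ and $Z$ as in Section~\ref{sec:proof}, with $A=\Z\cap\bigcup_jI_j$. Then $|A|\le(2s+1)L$, and $M_p(\calS)\le2\sup_{t\in T}\sum_j|t_{X_j}|$ by \eqref{eq:Z}. For each $t\in T$, \eqref{eq:Z} and \eqref{eq:trivial} give
\[
\sum_j\E|t_{X_j}|\le\frac{2\,Z(A)}{2s+1}\le2L^{1-\frac1p}s^{-\frac1p}.
\]
Let $(X_j')$ be an independent copy of $(X_j)$, and let $\sigma_j$ be uniform signs, independent of each other and of both sequences. Interchanging $X_j$ and $X_j'$ does not affect the joint law. So Jensen's inequality gives the first line of
\begin{align*}
\E\sup_{t\in T}\sum_j\big(|t_{X_j}|-\E|t_{X_j}|\big)
&\le\E\sup_{t\in T}\sum_j\sigma_j\big(|t_{X_j}|-|t_{X_j'}|\big)\\
&\le2\,\E\sup_{t\in T}\sum_j\sigma_j|t_{X_j}|\\
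&\le2\,\E\Big\|\sum_j\sigma_je(X_j\cdot)\Big\|_p\le2\sqrt{pL}.
\end{align*}
For the last line, condition on the $X_j$, apply Lemma~\ref{lem:compare} to the set $\{(t_{X_j})_j\:|\:t\in T\}$, and then use \eqref{eq:dual} and \eqref{eq:khin}. Altogether,
\[
\E M_p(\calS)\le4L^{1-\frac1p}s^{-\frac1p}+4\sqrt{pL}.
\]
Lemma~\ref{lem:lowerAP} and Markov's inequality complete the proof.
\end{proof}

\end{document}
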